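\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\eh}{\operatorname{e}}
\newcommand{\ehk}{\operatorname{e_{HK}}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\piet}{\pi_1^{\text{\'et}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
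\newtheorem*{theoremD*}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal ratios of multiplicity to colength]{Extremal ratios of multiplicity to colength for integrally closed and tightly closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring of positive dimension. Ma, Quy and Smirnov decided when the infimum of $\eh(I)/\ell(R/I)$ over integrally closed $\m$-primary ideals equals $1$. We compute this infimum for every $R$. It is the least length of $\widehat R$ at a minimal prime if $\widehat R$ is equidimensional, and it is $0$ otherwise. The same integer is the minimum of the relative drops of multiplicity. Both statements hold for Hilbert--Kunz multiplicity as well, over any residue field.

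For tightly closed ideals, we prove that the infimum of the relative drops of Hilbert--Kunz multiplicity is multiplied by the degree under quasi-\'etale covers. It therefore controls the local \'etale fundamental group and vanishes for the cone over an elliptic curve. This answers a question of Ma, Quy and Smirnov in the negative. We also compute the corresponding suprema.
\end{abstract}

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring of dimension $d\geq1$. An $\m$-primary ideal $I$ has a Hilbert--Samuel multiplicity and, in prime characteristic $p$, a Hilbert--Kunz multiplicity:
\[
\eh(I)=\lim_{n\to\infty}\frac{d!\,\ell(R/I^n)}{n^d},\qquad
\ehk(I)=\lim_{q\to\infty}\frac{\ell(R/I^{[q]})}{q^d}.
\]
Throughout, $q$ denotes a power of $p$. We write $\eh(I,S)$ for the multiplicity of $IS$ in a quotient $S$ of $R$, and $\eh(R)$ for $\eh(\m)$, and similarly for $\ehk$.

Lech's inequality \cite{Lech} bounds $\eh(I)/\ell(R/I)$ from above; see \cite{MS,CL} for recent work on the best constants. This paper is mainly about lower bounds. St\"uckrad and Vogel conjectured that the ratio stays away from $0$ exactly when $\widehat R$ is equidimensional, and this was proved in \cite{KMQSY}. For integrally closed ideals of such a ring the ratio is at least $1$ by \cite{MQS1}. Ma, Quy and Smirnov then determined when this bound is optimal.

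\begin{theoremA*}[{\cite[Theorem 12]{MQS2}}]
Suppose that $\widehat R$ is equidimensional. The infimum of $\eh(I)/\ell(R/I)$ over integrally closed $\m$-primary ideals is $1$ if and only if $\widehat R_P$ is a field for some minimal prime $P$ of $\widehat R$.
\end{theoremA*}

They also considered the infimum of the \emph{relative drops} $(\eh(I)-\eh(J))/\ell(J/I)$ for integrally closed $I\subsetneq J$, and the Hilbert--Kunz analogs of both infima. All four infima are $0$ when $\widehat R$ is not equidimensional. The three additional ones are $1$ when the conditions of Theorem A hold and $k$ is perfect \cite[Theorem 13, Propositions 14 and 22]{MQS2}. The remaining cases were left undetermined, and we know of no later work on them.

Our main result computes all four invariants for every ring. Put
\[
\gamma(R)=\begin{cases}
\min\{\ell(\widehat R_P)\mid P\in\Min(\widehat R)\}&\text{if $\widehat R$ is equidimensional,}\\
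0&\text{otherwise.}
\end{cases}
\]

\begin{theoremB*}[=Theorems~\ref{thm:HS} and~\ref{thm:HK}]
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq1$. Let $\E$ denote either $\eh$ or, in prime characteristic, $\ehk$.
\begin{enumerate}
\item All $\m$-primary ideals $I\subseteq J$ satisfy
\begin{equation}\label{eq:main}
\E(I)-\E(J)\geq\gamma(R)\,\ell\big((J+\ol I)/\ol I\big).
\end{equation}
\item With $I$ and $J$ ranging over the integrally closed $\m$-primary ideals,
\[
\inf_{I}\left\{\frac{\E(I)}{\ell(R/I)}\right\}
=\min_{I\subsetneq J}\left\{\frac{\E(I)-\E(J)}{\ell(J/I)}\right\}=\gamma(R).
\]
\item The infimum in $(2)$ is attained if and only if $(\widehat R)_{\red}$ is regular.
\end{enumerate}
\end{theoremB*}

Thus the four invariants always coincide, they are integers, and the two relative ones are always attained. For $k[[x,y]]/(x^ay^b)$ with $a,b\geq1$, their value is $\min(a,b)$. Part (1) is a sharp quantitative form of Rees's theorem \cite{Rees} that, for $\widehat R$ equidimensional, $\eh(I)=\eh(J)$ forces $J\subseteq\ol I$. The relative bounds in \cite{MQS2} use Watanabe's chains \cite{Watanabe} over the algebraic closure of $k$. That method is unavailable for imperfect $k$ (Remark~\ref{rmk:imperfect}), so we use valuations and generic elements instead.

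We next turn to tightly closed ideals. In prime characteristic, let
\[
\sigma(R)=\inf_{\substack{I\subsetneq J,\ \sqrt I=\sqrt J=\m\\ I=I^*,\ J=J^*}}
\left\{\frac{\ehk(I)-\ehk(J)}{\ell(J/I)}\right\}.
\]
For a strongly F-regular ring this is the F-signature \cite{PT}. Ma, Quy and Smirnov asked whether $\sigma(R)$ is always positive \cite[Question 27]{MQS2}. Building on \cite{HY}, they proved positivity for excellent reduced equidimensional rings when $I$ is restricted to tight closures of parameter ideals. Equidimensionality is necessary by their own results. We show that there is also a topological obstruction. A \emph{quasi-\'etale cover} is a finite extension of normal domains that is \'etale in codimension one.

\begin{theoremC*}[=Theorem~\ref{thm:cover} and Corollary~\ref{cor:pi}]
Let $R$ be a complete normal local domain of characteristic $p>0$ and dimension $d\geq2$, with algebraically closed residue field. Every quasi-\'etale cover $R\subseteq S$ of degree $n$ satisfies
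\[
\sigma(S)=n\,\sigma(R).
\]
If $\sigma(R)>0$ and $U$ is the regular locus of $\Spec R$, then $\piet(U)$ is finite of order at most $1/\sigma(R)$. In particular, $\sigma(k[[x,y,z]]/(F))=0$ for every smooth cubic form $F$ over an algebraically closed field $k$ of characteristic $p$.
\end{theoremC*}

For strongly F-regular rings, the formula and the bound are due to Carvajal-Rojas, Schwede and Tucker \cite{CST}. Jeffries and Smirnov \cite{JS} proved such formulas for a class of multiplicities, assuming that $R\to S$ splits. Theorem C needs neither F-regularity nor a splitting, and its bound can be sharp when the F-signature is $0$ (Example~\ref{ex:wild}).

Our last result concerns suprema. Part (1) was proved for algebraically closed $k$ in \cite[Proposition 20]{MQS2} and was predicted in general in \cite[Remark 21]{MQS2}. Part (2) was known for tightly closed ideals under a condition satisfied by F-rational rings \cite[Corollary 36]{MQS2}.

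\begin{theoremD*}[=Propositions~\ref{prop:supHS} and~\ref{prop:supHK}]
Let $(R,\m)$ be a Noetherian local ring.
\begin{enumerate}
\item If $d\geq2$, the relative drops of $\eh$ between integrally closed ideals are unbounded.
\item If $R$ has prime characteristic and $\depth(\widehat R)_{\red}\geq2$, the maximum of the relative drops of $\ehk$ is $\ehk(R)$, both for integrally closed and for tightly closed ideals.
\end{enumerate}
\end{theoremD*}

The table collects these results. Section 3 treats Hilbert--Samuel multiplicity and Section 4 treats Hilbert--Kunz multiplicity.

\begin{center}
\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|c|}
\hline
& $\eh$, integrally closed & $\ehk$, integrally closed & $\ehk$, tightly closed\\
\hline\hline
$\inf \E(I)/\ell(R/I)$ & $\gamma(R)$ & $\gamma(R)$ & not treated here\\
\hline
$\inf$ of relative drops & $\gamma(R)$ & $\gamma(R)$ & $\leq1/|\piet(U)|$, Thm.~C\\
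\hline
$\sup$ of relative drops & $\infty$ if $d\geq2$ & $\ehk(R)$, Thm.~D & $\ehk(R)$, Thm.~D\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

The symbol $\E$ keeps its meaning from Theorem B. We use the following standard facts. A general reference for integral closure and Hilbert--Samuel multiplicity is \cite{SH}.

\begin{enumerate}
\item Colengths, multiplicities and integral closures of $\m$-primary ideals are compatible with completion. Preimages of integrally closed ideals are integrally closed. Integral dependence can be tested modulo minimal primes. If $S$ is faithfully flat over $R$, then $\ol{IS}\cap R=\ol I$.
\item Ideals of valuation rings are integrally closed. If $R$ is a domain and $u\notin\ol I$, then $u\notin IV$ for some DVR $V\supseteq R$ of its fraction field. Every ideal satisfies $\ol I=\bigcap_N\ol{I+\m^N}$.
\item (Additivity.) We have $\E(I)=\sum_P\ell(R_P)\E(I,R/P)$, summed over the primes with $\dim R/P=d$. A complete domain has $\E(\m)\geq1$, with equality exactly when it is regular \cite[Theorem 40.6]{Nagata}, \cite[Theorem 1.5]{WY}.
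\item If $d\geq2$, $x\in I$ and $\dim R/(x)=d-1$, then $\eh(I)\leq\eh(I,R/(x))$. Equality holds if $x$ is superficial for $I$.
\item (Chevalley's lemma.) In a complete local ring, a descending chain of ideals with zero intersection eventually lies in any given power of $\m$.
\item Let $R$ be a complete domain of characteristic $p$. It has a \emph{test element}, that is, $c\neq0$ such that $u\in I^*$ implies $cu^q\in I^{[q]}$ for all $I$, $u$ and $q$ \cite[Theorem 6.1]{HH2}. If $y_1,\dots,y_d$ is a system of parameters, then $((y_1,\dots,y_{d-1}):y_d)\subseteq(y_1,\dots,y_{d-1})^*$ (colon-capturing, see \cite{HH1}). For $\m$-primary ideals $I\subseteq J$, we have $\ehk(I)=\ehk(J)$ if and only if $J\subseteq I^*$ \cite[Theorem 8.17]{HH1}.
\end{enumerate}
In any ring of prime characteristic $I^*\subseteq\ol I$, so integrally closed ideals are tightly closed.

\subsection*{Two length estimates}
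The first lemma reduces \eqref{eq:main} to complete domains, where $\gamma=1$.

\begin{lemma}\label{lem:domain}
Let $R$ be complete. If \eqref{eq:main} holds in $R/P$ for every minimal prime $P$, then it holds in $R$.
\end{lemma}
\begin{proof}
We may assume that $R$ is equidimensional, since otherwise $\gamma(R)=0$. Write $I_P$ and $J_P$ for the images of $I$ and $J$ in $R/P$. By fact (1), the module $(J+\ol I)/\ol I$ embeds in $\bigoplus_P(J_P+\ol{I_P})/\ol{I_P}$. Additivity now gives
\[
\E(I)-\E(J)\geq\gamma(R)\sum_P\big(\E(I_P)-\E(J_P)\big)\geq\gamma(R)\,\ell\big((J+\ol I)/\ol I\big).\qedhere
\]
\end{proof}

The next lemma is a version of \cite[Proposition 2.1]{CDHZ} and \cite[Corollary 5]{MQS2} for arbitrary residue fields. A valuation replaces their determinantal argument.

\begin{lemma}\label{lem:rank}
Let $(R,\m)$ be a Noetherian local domain, $I\subseteq J$ be $\m$-primary ideals, and $M$ be a finitely generated module of rank $\rho$. Then
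\[
\ell(JM/IM)\geq\rho\,\ell\big(J/(J\cap\ol I)\big).
\]
\end{lemma}
\begin{proof}
We induct on $\ell(J/I)$ and may assume that $J\not\subseteq\ol I$. Choose a DVR $V\supseteq R$ of the fraction field, with uniformizer $\pi$, such that $IV\subseteq\pi JV$. Put $J'=J\cap\pi JV$. Then $J\cap\ol I\subseteq J'\subsetneq J$, and $J/J'$ embeds in $JV/\pi JV$.

Let $F$ be the quotient of $M\otimes_RV$ by its torsion. It is free of rank $\rho$ and is generated by the image of $M$, so some $m_1,\dots,m_\rho\in M$ map to a basis. The composite
\[
(J/J')^{\oplus\rho}\xrightarrow{(m_1,\dots,m_\rho)}JM/J'M\longrightarrow JF/\pi JF\cong(JV/\pi JV)^{\oplus\rho}
\]
is injective. Hence $\ell(JM/J'M)\geq\rho\,\ell(J/J')$. Since $J'\cap\ol I=J\cap\ol I$, the induction hypothesis for $I\subseteq J'$ finishes the proof.
\end{proof}

\subsection*{Extensions of the residue field}
We need two extensions that preserve integral closure. The first rests on a theorem of Hong and Ulrich, which extends earlier work of Itoh.

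\begin{lemma}\label{lem:generic}
Let $(D,\m)$ be a complete local domain of dimension $d\geq2$, and let $I=(a_1,\dots,a_n)$ be $\m$-primary. Put
\[
D'=D[z_1,\dots,z_n]_{\m D[z_1,\dots,z_n]},\qquad x=\textstyle\sum_iz_ia_i,\qquad A=D'/(x).
\]
Then $\widehat A$ is equidimensional of dimension $d-1$, $\eh(IA)=\eh(I)$, and $\ol{IA}=\ol IA$.
\end{lemma}
\begin{proof}
Since $D'$ is an excellent domain, $A$ is excellent and equidimensional, and so $\widehat A$ is equidimensional. The associated primes of $\operatorname{gr}_{ID'}(D')$ are extended from $\operatorname{gr}_I(D)$. Such a prime contains the class of $x$ in degree one only if it contains the classes of all the $a_i$. Thus $x$ is superficial, and $\eh(IA)=\eh(I)$.

Finally, \cite[Theorem 2.1 and Corollary 2.3]{HU} state that $\ol{ID'/(x)}=\ol{ID'}/(x)$ for every ideal $I$ of height at least two in an equidimensional excellent local ring. Also $\ol{ID'}=\ol ID'$ by \cite[Lemma 8.4.2]{SH}.
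\end{proof}

The second extension is a variant of the $\Gamma$-construction of Hochster and Huneke \cite[Section 6]{HH2}, and the minimality argument is modeled on theirs.

\begin{lemma}\label{lem:gamma}
Let $(D,\m,k)$ be a complete local domain of characteristic $p$, and let $I$ be an integrally closed $\m$-primary ideal. There is a flat local extension $D\to D'$ such that $D'$ is complete and equidimensional, $D'/\m D'$ is an F-finite field, and $ID'$ is integrally closed.
\end{lemma}
\begin{proof}
Write $D$ as a finite extension of $k[[\underline x]]=k[[x_1,\dots,x_d]]$, and fix a $p$-basis $\Lambda$ of $k$. For cofinite $\Gamma\subseteq\Lambda$, put
\[
k_\Gamma=k(\lambda^{1/q}\mid\lambda\in\Gamma,\ q\geq1),\qquad
D_\Gamma=D\otimes_{k[[\underline x]]}k_\Gamma[[\underline x]].
\]
The field $k_\Gamma$ is F-finite. The ring $D_\Gamma$ is complete, local and flat over $D$, with $D_\Gamma/\m D_\Gamma=k_\Gamma$. It is equidimensional because it embeds in a finite free $k_\Gamma[[\underline x]]$-module.

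Consider the $k_\Gamma$-subspace $W_\Gamma=\ol{ID_\Gamma}/ID_\Gamma$ of $(D/I)\otimes_kk_\Gamma$, and choose $\Gamma$ for which its dimension is least. For cofinite $\Gamma'\subseteq\Gamma$ we have $W_{\Gamma'}\otimes_{k_{\Gamma'}}k_\Gamma\subseteq W_\Gamma$, and minimality forces equality. Fix a $k$-basis of $D/I$. The reduced row echelon basis of $W_\Gamma$ then has its entries in $\bigcap_{\Gamma'}k_{\Gamma'}=k$. So $W_\Gamma$ is spanned by elements of $D/I$. These are zero because $\ol{ID_\Gamma}\cap D=I$. Take $D'=D_\Gamma$.
\end{proof}

\begin{remark}\label{rmk:imperfect}
One cannot simply pass to the algebraic closure. Let $t\in k\setminus k^p$ and $I=(x^p-ty^p)+(x,y)^{2p}\subseteq k[[x,y]]$. This ideal is integrally closed, being the preimage of $(y^{2p})$ in $k(t^{1/p})[[y]]$ under $x\mapsto t^{1/p}y$. Over $k(t^{1/p})$, the element $(x-t^{1/p}y)^{p-1}y^2$ is integral over the extension of $I$ but does not belong to it.
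\end{remark}

\section{Multiplicity and colength}

\subsection{Infima}
We begin with the lower bound.

\begin{proposition}\label{prop:lowerHS}
Inequality \eqref{eq:main} holds for $\E=\eh$ in every Noetherian local ring of dimension $d\geq1$.
\end{proposition}
\begin{proof}
We induct on $d$. By Lemma~\ref{lem:domain} we may assume that $R$ is a complete domain. Replacing $I$ and $J$ by $\ol I$ and $J+\ol I$ changes neither side, so we may assume that $I=\ol I$.

If $d=1$, the normalization $V$ of $R$ is a DVR finite over $R$, and $I=IV\cap R$. Hence
\[
\ell(J/I)\leq\ell_R(JV/IV)=\ell_R(V/IV)-\ell_R(V/JV)=\eh(I)-\eh(J).
\]

If $d\geq2$, let $A$ be the ring attached to $I$ in Lemma~\ref{lem:generic}. Then $\gamma(A)\geq1$, the ideal $IA$ is integrally closed, and $\eh(I)=\eh(IA)$. The generic element lies in the extensions of both $I$ and $J$. Therefore $\ell(JA/IA)=\ell(J/I)$, and $\eh(J)\leq\eh(JA)$ by fact (4). By induction,
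\[
\eh(I)-\eh(J)\geq\eh(IA)-\eh(JA)\geq\ell(J/I).\qedhere
\]
\end{proof}

As in \cite[Lemma 11]{MQS2}, the extremal ideals come from a curve. We choose the curve directly, without a Bertini theorem, and determine the drops exactly.

\begin{lemma}\label{lem:curve}
Let $R$ be complete of dimension $d\geq1$. There are an integer $r\geq1$ and integrally closed $\m$-primary ideals $I_1\supseteq I_2\supseteq\cdots$ such that, for all $n\gg0$,
\[
\ell(I_n/I_{n+1})=r\qquad\text{and}\qquad\eh(I_{n+1})-\eh(I_n)=\gamma(R)\,r.
\]
\end{lemma}
\begin{proof}
Choose a minimal prime $P$ with $\ell(R_P)=\gamma(R)$ if $R$ is equidimensional, and with $\dim R/P<d$ otherwise. Put $D=R/P$. Choose $c\in\m\setminus P$ that lies in all other minimal primes and such that $D_c$ is regular. In characteristic $p$, multiply $c$ by a lift of a test element of $D$, so that it becomes one.

Extend $c$ to a system of parameters of $D$, and let $Q\supseteq P$ be a prime minimal over the remaining parameters. Then $\dim R/Q=1$ and $c\notin Q$. So $D_Q$ is regular, and $P$ is the only minimal prime contained in $Q$.

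Let $V$ be the normalization of $R/Q$, with uniformizer $\pi$, and put $r=\ell_R(V/\pi V)$. Let $I_n$ be the preimage of $\pi^nV$ in $R$. It is integrally closed and $\m$-primary. For $n\gg0$ the ideal $\pi^nV$ lies in the conductor, so
\begin{equation}\label{eq:curve}
I_n/Q=\pi^nV,\qquad\ell(I_n/I_{n+1})=r,\qquad\eh(I_n,R/Q)=nr.
\end{equation}
In particular, an $\m$-primary ideal containing $Q$ contains $I_n$ for all $n\gg0$. Consequently
\begin{equation}\label{eq:other}
I_n+P'=Q+P'\quad\text{for every prime }P'\not\subseteq Q\text{ and all }n\gg0.
\end{equation}
Apply this to the minimal primes other than $P$. Additivity gives, for $n\gg0$,
\begin{equation}\label{eq:reduce}
\E(I_{n+1})-\E(I_n)=\gamma(R)\big(\E(I_{n+1},D)-\E(I_n,D)\big).
\end{equation}
This proves the lemma if $\gamma(R)=0$, and otherwise reduces it to the case $R=D$.

Assume that $R=D$. By prime avoidance there are $\underline y=y_1,\dots,y_{d-1}\in Q$ that generate $QD_Q$ and form part of a system of parameters. Fact (4) and additivity give
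\[
\eh(I_n)\leq\eh(I_n,D/(\underline y))=\eh(I_n,D/Q)+\sum_{Q'}\ell\big(D_{Q'}/(\underline y)\big)\eh(I_n,D/Q'),
\]
where $Q'$ runs over the other minimal primes of $(\underline y)$. The sum is eventually constant by \eqref{eq:other}. Thus the integers $\eh(I_n)-nr$ are bounded above. They are eventually nondecreasing by Proposition~\ref{prop:lowerHS}, so they are eventually constant.
\end{proof}

\begin{theorem}\label{thm:HS}
Theorem B holds for Hilbert--Samuel multiplicity.
\end{theorem}
\begin{proof}
We may assume that $R$ is complete. Part (1) is Proposition~\ref{prop:lowerHS}. It shows that every relative drop between integrally closed ideals is at least $\gamma(R)$. Taking $J=\m$ and using $\eh(R)\geq\gamma(R)$, we also obtain
\begin{equation}\label{eq:absolute}
\eh(I)-\gamma(R)\ell(R/I)\geq\eh(R)-\gamma(R)\geq0
\end{equation}
for integrally closed $I$. For the ideals of Lemma~\ref{lem:curve}, the relative drop of $I_{n+1}\subsetneq I_n$ equals $\gamma(R)$ when $n\gg0$. It follows that $\eh(I_n)/\ell(R/I_n)\to\gamma(R)$. This proves (2).

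By \eqref{eq:absolute}, the infimum is attained if and only if $\eh(R)=\gamma(R)$. By additivity, this happens exactly when $R$ has a single minimal prime $P$ and $\eh(R/P)=1$. By fact (3), this means that $R_{\red}$ is regular.
\end{proof}

\subsection{Suprema}
Over an arbitrary residue field, adjacent integrally closed ideals need not differ by length one. Valuations of higher rank give a uniform bound on the length in the case we need.

\begin{proposition}\label{prop:supHS}
If $d\geq2$, then $(\eh(I)-\eh(J))/\ell(J/I)$ is unbounded as $I\subsetneq J$ range over the integrally closed $\m$-primary ideals.
\end{proposition}
\begin{proof}
We may complete $R$. Let $P$ be a prime with $\dim R/P=d$. Taking preimages of ideals of $R/P$ preserves $\ell(J/I)$ and, by additivity, does not decrease $\eh(I)-\eh(J)$. So we may assume that $R$ is a complete domain.

Let $V_1,\dots,V_t$ be the Rees valuation rings of $\m$ \cite[Chapter 10]{SH}. They dominate $R$, their residue fields $\kappa_i$ are finitely generated over $k$, and $\ol{\m^n}=R\cap\bigcap_i\m^nV_i$ for all $n$. Each $\kappa_i$ has a valuation ring containing $k$ whose residue field is finite over $k$. Indeed, one may extend the lexicographic monomial valuation attached to a transcendence basis. The preimage $W_i\subseteq V_i$ of this ring is a valuation ring dominating $R$. Let $b$ bound the degrees over $k$ of the residue fields of the $W_i$.

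Let $I=\ol{\m^n}$ with $n\geq2$, and let $J\subseteq\m$ be minimal among the integrally closed ideals strictly containing $I$. Then $J\not\subseteq IV_i$ for some $i$. With $W=W_i$, it follows that $IW\subseteq\m_WJW$. The ideal $J\cap\m_WJW$ is integrally closed, contains $I$, and differs from $J$. Hence it equals $I$. So $J/I$ embeds in $JW/\m_WJW\cong W/\m_W$, and $\ell(J/I)\leq b$.

We conclude with the divisibility argument of \cite[Proposition 20]{MQS2}. Pick $u\in J\setminus I$ and put $K=\m^n+(u)$. Apply Lemma~\ref{lem:generic} to $K$, generated by $u$ and generators of $\m^n$. Then $KA=\m^nA$, so $\eh(K)=n^{d-1}\eh(A)$. Also $\eh(I)=n^d\eh(R)$, and $\eh(K)<\eh(I)$ by Proposition~\ref{prop:lowerHS}. Therefore $\eh(I)-\eh(J)\geq\eh(I)-\eh(K)\geq n^{d-1}$. The relative drop is at least $n^{d-1}/b$.
\end{proof}

\section{Hilbert--Kunz multiplicity and colength}

All rings in this section have prime characteristic $p$.

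\subsection{Infima}
We first treat integrally closed ideals.

\begin{theorem}\label{thm:HK}
Theorem B holds for Hilbert--Kunz multiplicity.
\end{theorem}
\begin{proof}
We may assume that $R$ is complete. For (1), suppose first that $k$ is F-finite. By Lemma~\ref{lem:domain} we may take $R$ to be a domain. The finite module $M=R^{1/q}$ has rank $q^d[k^{1/q}:k]$ by \cite[Proposition 2.3]{Kunz}, and $\ell(JM/IM)=[k^{1/q}:k]\,\ell(J^{[q]}/I^{[q]})$. Lemma~\ref{lem:rank} gives
\[
\ell(J^{[q]}/I^{[q]})\geq q^d\,\ell\big((J+\ol I)/\ol I\big),
\]
and \eqref{eq:main} follows in the limit.

For general $k$, reduce again to a domain $D$ and apply Lemma~\ref{lem:gamma} to $\ol I$. The extension $D\to D'$ preserves lengths and Hilbert--Kunz multiplicities. Moreover $\ol{ID'}=\ol ID'$ and $\gamma(D')\geq1$. So the F-finite case, applied to $D'$, proves (1).

We next show that the ideals of Lemma~\ref{lem:curve} satisfy
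\begin{equation}\label{eq:HKcurve}
\ehk(I_{n+1})-\ehk(I_n)=\gamma(R)\,r\qquad\text{for }n\gg0.
\end{equation}
We keep the notation of that proof. By \eqref{eq:reduce} we may assume that $R=D$. Choose $s\in\m\setminus Q$ with $sQ\subseteq(\underline y)$, and write $sV=\pi^aV$. Put $T=D/Q^{[q]}$ and $H=H^0_\m(T)$.

We claim that $cs^qH=0$. Let $\underline y,z$ be a system of parameters, and suppose that $z^jh\in Q^{[q]}$. Then $z^js^qh\in(\underline y)^{[q]}$. Colon-capturing gives $s^qh\in((\underline y)^{[q]})^*$. Hence $cs^qh\in(\underline y)^{[q]}\subseteq Q^{[q]}$, as claimed.

By \eqref{eq:curve}, for $n\gg0$ we have $I_n\subseteq Q+(s)$ and $I_{n+a}=Q+sI_n$. Fix such an $n$ and put $N=I_n^{[q]}T\subseteq s^qT$. Since $s$ is a parameter of the one-dimensional ring $T$,
\[
\ell\big(I_n^{[q]}/I_{n+a}^{[q]}\big)=\ell(N/s^qN)=\ell(N_Q)\,\ell\big(D/(Q,s^q)\big)+\ell(0:_Ns^q).
\]
As $D_Q$ is regular, $\ell(N_Q)=\ell(T_Q)=q^{d-1}$. Thus the first term equals $q^{d-1}\cdot qar$. For the second term, note that
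\[
(0:_Ns^q)\subseteq H\cap s^qT=s^qH\subseteq(0:_Tc).
\]
The element $c$ is also a parameter of $T$, so $\ell(0:_Tc)\leq\ell(T/cT)$. This is $O(q^{d-1})$ because $\dim D/(c)=d-1$. We conclude that $\ehk(I_{n+a})-\ehk(I_n)\leq ar$. By (1), each of the $a$ consecutive drops is at least $r$. So each equals $r$, which proves \eqref{eq:HKcurve}.

Parts (2) and (3) now follow exactly as in Theorem~\ref{thm:HS}.
\end{proof}

We now study $\sigma(R)$. For the next three statements, $R$ is a complete normal local domain of dimension $d\geq2$ with algebraically closed residue field. Every quasi-\'etale cover of $R$ is again such a ring, with the same residue field.

Vraciu proved that any two nested tightly closed $\m$-primary ideals of such a ring are joined by a chain of tightly closed ideals with quotients of length one \cite[Corollary 2.3]{Vraciu}. Together with fact (6), this gives
\begin{equation}\label{eq:sigma}
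\sigma(R)=\inf\{\ehk(I)-\ehk(J)\mid I\subseteq J\text{ are $\m$-primary and }J\not\subseteq I^*\}.
\end{equation}

The following lemma allows us to replace a pair of ideals by an arbitrary system of linear equations. For a matrix or vector $B$, we write $B^{[q]}$ for its entrywise $q$-th power.

\begin{lemma}\label{lem:system}
Let $B$ be a matrix over $R$ with $m$ rows, let $u\in R^m$, and put
\[
\mf c_q=\{b\in R\mid bu^{[q]}\in\im B^{[q]}\}.
\]
If $c\notin\mf c_{q_0}$ for some test element $c$ and some $q_0$, then
\[
\sigma(R)\leq\liminf_{q\to\infty}\frac{\ell(R/\mf c_q)}{q^d}.
\]
\end{lemma}
\begin{proof}
After adding a zero row to $B$ and $u$, we may assume that $m\geq2$. By Krull's intersection theorem there is $N\geq1$ with
\begin{equation}\label{eq:krull}
cu^{[q_0]}\notin\im B^{[q_0]}+\m^NR^m.
\end{equation}
Choose a regular sequence $x,y\in\m^N$, and let $\phi$ be the row vector $(x^{m-1},x^{m-2}y,\dots,y^{m-1})$. Let $I_0\subseteq\m$ be the ideal generated by the entries of $\phi B$, and put $f=\phi u\in\m$. Then
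\[
I_0^{[q]}=\phi^{[q]}(\im B^{[q]})\qquad\text{and}\qquad f^q=\phi^{[q]}u^{[q]}.
\]
In particular, $\mf c_q\subseteq(I_0^{[q]}:f^q)$ for all $q$.

The sequence $x^{q_0},y^{q_0}$ is regular, hence quasi-regular. So the kernel of $\phi^{[q_0]}\colon R^m\to R$ lies in $(x^{q_0},y^{q_0})R^m\subseteq\m^NR^m$. Now \eqref{eq:krull} shows that $cf^{q_0}\notin I_0^{[q_0]}$. By Krull's theorem again, $cf^{q_0}\notin I^{[q_0]}$ for $I=I_0+\m^L$ with $L\gg0$. Thus $f\notin I^*$, and \eqref{eq:sigma} gives
\[
\sigma(R)\leq\ehk(I)-\ehk(I+(f))=\lim_{q\to\infty}\frac{\ell(R/(I^{[q]}:f^q))}{q^d}\leq\liminf_{q\to\infty}\frac{\ell(R/\mf c_q)}{q^d}.\qedhere
\]
\end{proof}

In the next proof we start with a pair of ideals in the cover and add up the Galois conjugates of their colon ideals. The contraction of this sum turns out to be defined by a linear system over $R$. Comparing colengths of Galois-stable ideals and their contractions is also the approach of \cite{JS}.

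\begin{theorem}\label{thm:cover}
If $(R,\m)\subseteq(S,\n)$ is a quasi-\'etale cover of degree $n$, then $\sigma(S)=n\,\sigma(R)$.
\end{theorem}
\begin{proof}
The normalization of $R$ in the Galois closure of the fraction field extension is a quasi-\'etale Galois cover of both $R$ and $S$. So it suffices to treat a Galois cover, with group $G$ of order $n$.

We have $\ehk(IS)=n\ehk(I)$ for every $\m$-primary ideal $I$. By fact (6) and \eqref{eq:sigma}, this gives $\sigma(S)\leq n\,\sigma(R)$.

For the converse, let $I=(a_1,\dots,a_l)\subseteq J$ be $\n$-primary ideals of $S$, and let $f\in J\setminus I^*$. We must show that $n\,\sigma(R)\leq\ehk(I)-\ehk(J)$. Put
\[
\mf a_q=(I^{[q]}:_Sf^q),\qquad\mf b_q=\sum_{g\in G}g(\mf a_q),\qquad\mf c_q=\mf b_q\cap R.
\]

\emph{Step 1: the ideals $\mf c_q$ have the form considered in Lemma~\ref{lem:system}.}
The group $G$ acts on $S^{1/q}$ with invariant ring $R^{1/q}$. Let $\Tr$ be the sum of the conjugates, and consider
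\[
S^{1/q}\longrightarrow\Hom_R(S,R^{1/q}),\qquad v\longmapsto\big(s\mapsto\Tr(sv)\big).
\]
Both sides are finite reflexive $R$-modules. Let $\mf p$ be a prime of $R$ of height one. Then $S_{\mf p}$ is finite \'etale over $R_{\mf p}$. Hence $S_{\mf p}^{1/q}=S_{\mf p}\otimes_{R_{\mf p}}R_{\mf p}^{1/q}$, and the trace form of $S_{\mf p}$ is perfect. So the map is an isomorphism at every such $\mf p$, and therefore it is an isomorphism.

Fix generators $s_1,\dots,s_h$ of the $R$-module $S$, and give $v\in S^{1/q}$ the coordinates $(\Tr(s_iv))_i\in(R^{1/q})^h$. These coordinates have three properties.
\begin{enumerate}
\item[(a)] They identify $S^{1/q}$ with the set of vectors that satisfy a finite generating set of the $R$-linear relations among the $s_i$.
\item[(b)] Multiplication by $s\in S$ is given by any matrix $(r_{ij})$ over $R$ with $ss_i=\sum_jr_{ij}s_j$.
\item[(c)] An element $\beta\in R^{1/q}$ has coordinates $\beta\cdot(\Tr s_i)_i$.
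\end{enumerate}
All the coefficients in (a)--(c) lie in $R$ and are independent of $q$.

An element $b\in R$ lies in $\mf b_q$ exactly when there are $v_g,w_{gj}\in S^{1/q}$ with
\[
\sum_{g\in G}v_g=b^{1/q},\qquad g(f)\,v_g-\sum_{j=1}^lg(a_j)\,w_{gj}=0\quad(g\in G).
\]
Write these equations in coordinates, and adjoin the equations (a) for each unknown. The result is a system $B\xi=b^{1/q}u$ with unknowns in $R^{1/q}$, where $B$ and $u$ have entries in $R$ and do not depend on $q$ or $b$. Taking $q$-th powers, we see that it is solvable if and only if $bu^{[q]}\in\im B^{[q]}$.

\emph{Step 2: a test element $c$ of $R$ lies outside $\mf c_q$ for $q\gg0$.}
We use a familiar argument, compare \cite[Proposition 2.4]{Aberbach}. The ideals $\mf a_q'=((I^{[q]})^*:_Sf^q)$ contain $\mf a_q$. They descend, because $bf^{pq}\in(I^{[pq]})^*$ implies $(bf^q)^p\in(I^{[pq]})^*$ and hence $bf^q\in(I^{[q]})^*$. Their intersection is zero. Indeed, a nonzero element of it, multiplied by a test element of $S$, would show that $f\in I^*$.

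Choose $t$ with $c\notin\n^t$. By Chevalley's lemma, $\mf a_q\subseteq\n^t$ for $q\gg0$. Since $\n^t$ is $G$-stable, we get $\mf b_q\subseteq\n^t$, and so $c\notin\mf c_q$.

\emph{Step 3: $n\,\ell(R/\mf c_q)\leq\ell(S/\mf a_q)+O(q^{d-1})$.}
Choose $t_1,\dots,t_n\in S$ that are linearly independent over $R$. Their discriminant $\Delta=\det(g(t_i))^2$ is a nonzero element of $R$. Suppose that $\sum_ir_it_i\in\mf b_q$ with $r_i\in R$. Since $\mf b_q$ is $G$-stable, $\sum_ir_ig(t_i)\in\mf b_q$ for every $g$. Cramer's rule gives $\Delta r_i\in\mf c_q$ for every $i$. Therefore
\[
\ell(S/\mf a_q)\geq\ell(S/\mf b_q)\geq n\,\ell\big(R/(\mf c_q:\Delta)\big)=n\,\ell(R/\mf c_q)-n\,\ell\big(R/(\mf c_q,\Delta)\big).
\]
The last length is $O(q^{d-1})$, since $\mf c_q\supseteq(I\cap R)^{[q]}$ and $\Delta\neq0$.

Steps 1 and 2 allow us to apply Lemma~\ref{lem:system}. With Step 3, it gives
\[
n\,\sigma(R)\leq\lim_{q\to\infty}\frac{\ell(S/\mf a_q)}{q^d}=\ehk(I)-\ehk(I+(f))\leq\ehk(I)-\ehk(J).\qedhere
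\]
\end{proof}

\begin{corollary}\label{cor:pi}
Let $U$ be the regular locus of $\Spec R$. If $\sigma(R)>0$, then $|\piet(U)|\leq1/\sigma(R)$. Moreover, $\sigma$ vanishes for the completed section ring of any ample line bundle on an abelian variety of positive dimension over an algebraically closed field of characteristic $p$.
\end{corollary}
\begin{proof}
Normalizing $R$ in a connected \'etale cover of $U$ of degree $n$ gives a quasi-\'etale cover $S$ of degree $n$. Integrally closed ideals are tightly closed, so $\sigma(S)\leq\gamma(S)=1$ by Theorem~\ref{thm:HK}. Thus $n\,\sigma(R)\leq1$ by Theorem~\ref{thm:cover}, which proves the bound.

Let $\mathcal L$ be ample on an abelian variety $X$. For $j$ prime to $p$, the map $[j]\colon X\to X$ is \'etale of degree $j^{2\dim X}$. The section ring of $[j]^*\mathcal L$ is finite over that of $\mathcal L$, of the same degree, and it is \'etale away from the vertex. Both rings are normal, and their completions at the vertices are normal local domains by excellence. We obtain quasi-\'etale covers of unbounded degree, so $\sigma=0$.
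\end{proof}

Smooth plane cubics give the last assertion of Theorem C. More generally, \cite[Question 27]{MQS2} has a negative answer for normal isolated singularities in every dimension $d\geq2$ and every characteristic $p$. In dimension one the answer is positive. There, tight closure equals integral closure \cite[Lemma 1]{MQS2}, so $\sigma(R)=\gamma(R)\geq1$.

\begin{example}\label{ex:wild}
Let $k$ be algebraically closed, and let $G=\mathbb Z/p$ act on $S=k[[x_1,x_2,y_1,y_2]]$ by $x_i\mapsto x_i$ and $y_i\mapsto y_i+x_i$. The fixed locus has codimension two, so $S$ is a quasi-\'etale cover of $R=S^G$. Since $S$ is regular, $\sigma(S)=1$. Hence $\sigma(R)=1/p$, and the bound in Corollary~\ref{cor:pi} is an equality. On the other hand, $R$ is not strongly F-regular, because $|\piet(U)|$ would then be prime to $p$ \cite[Theorem A]{CST}. So its F-signature is $0$.
\end{example}

\subsection{Suprema}
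Every relative drop of Hilbert--Kunz multiplicity is at most $\ehk(R)$ by \cite[Lemma 4.2]{WY}. The next result shows that integrally closed ideals, and hence tightly closed ideals, reach this bound.

\begin{proposition}\label{prop:supHK}
Let $(R,\m)$ be a Noetherian local ring with $\depth(\widehat R)_{\red}\geq2$. There are integrally closed $\m$-primary ideals $I\subsetneq J$ with
\[
\ell(J/I)=1\qquad\text{and}\qquad\ehk(I)-\ehk(J)=\ehk(R).
\]
\end{proposition}
\begin{proof}
We may assume that $R$ is complete. It suffices to find such ideals in $R_{\red}$ whose drop on each $D=R/P$, $P\in\Min(R)$, equals $\ehk(D)$. Their preimages then work by additivity. So assume that $R$ is reduced, with normalization $S$.

Since $H^0_\m(S)=H^1_\m(R)=0$, we have $H^0_\m(S/R)=0$. Choose $u\in\m$ that is a nonzerodivisor on both $R$ and $S/R$. Then $(u)=uS\cap R$ is integrally closed.

By the Artin--Rees lemma there is $a$ such that $(\m^nD:_Du)\subseteq\m^{n-a}D$ for all $n\geq a$ and every $D$. Iterating this $q$ times, we find that every sufficiently large $t$ satisfies
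\begin{equation}\label{eq:AR}
(\m^{tq}D:_Du^q)\subseteq\m^{(t-a)q}D\subseteq\m^{[q]}D\qquad\text{for all }q.
\end{equation}
Fix a discrete valuation $v$ centered at the maximal ideal of one of the rings $D$. Enlarge $t$ so that $t\,v(\m)>v(u)$. Then $u\notin\ol{u\m+\m^t}$.

The ideals $\ol{(u)+\m^N}$ intersect in $(u)$. By Chevalley's lemma in $R/(u)$, one of them, say $J$, lies in $(u)+\m^t$. Put $I=u\m+(J\cap\m^t)$. Then $J=I+(u)$, $\m u\subseteq I$, and $u\notin\ol I$. Hence $\ell(J/I)=1$, and $I$ is integrally closed because $I\subseteq\ol I\subsetneq J$.

Finally, $u\m\subseteq I\subseteq u\m+\m^t$, so \eqref{eq:AR} gives $(I^{[q]}D:_Du^q)=\m^{[q]}D$. Therefore $\ell(J^{[q]}D/I^{[q]}D)=\ell(D/\m^{[q]}D)$ for all $q$, as required.
\end{proof}

\begin{example}
The depth hypothesis cannot be weakened to $d\geq2$. Let $S=k[[x,y]]$ and $R=k+(x,y)^2S$. For an $\m$-primary ideal $I$ of $R$ we have $I^*=IS\cap R=IS$. So a tightly closed $I$ satisfies $\ehk(I)=\ell(S/I)=\ell(R/I)+2$. Every relative drop between tightly closed ideals thus equals $1$, while $\ehk(R)=3$.
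\end{example}

\end{document}
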